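# Ground state energy of the interacting $SU_q(2)$ Fermi gas to second order

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study a dilute three-dimensional gas of $SU_q(2)$ fermions with a repulsive fourth-order interaction in the quantum group fields. For every $q>0$ we obtain the ground state energy in the thermodynamic limit up to second order in the scattering length, by proving matching upper and lower bounds. For $q<1$ the interaction polarizes the singly occupied levels, and the first-order energy vanishes as $q^3$ for small $q$ instead of growing as $q^{-2}$. We also calculate the interaction correction to the particle distribution in a harmonic trap, within the Thomas-Fermi approximation.

## 1 Introduction

Trapped Fermi gases are now routinely cooled to degeneracy [1], and their equation of state has been measured as a function of the scattering length $a$ [2]. For ordinary fermions, the ground state energy up to order $a^2$ was given by Huang and Yang [3]. The first-order term was proved by Lieb, Seiringer and Solovej [4]. The second-order term was proved recently by Giacomelli, Hainzl, Nam and Seiringer [5, 6].

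Much less is known for fermions covariant under a quantum group. Ubriaco introduced the free $SU_q(2)$ gas [7] and later studied its virial expansion and thermodynamic curvature [8]. In Reference [9] he placed it in a harmonic trap, added a fourth-order interaction, and gave a perturbative first-order energy proportional to $aq^{-2}$. To our knowledge the interacting model has not been taken further. The free hamiltonian is of the Hatsugai-Kohmoto type [10], with a coupling proportional to the energy of each level. For lattice models of that type, a local repulsion favors ferromagnetism in first-order degenerate perturbation theory [11, 12], where the coupling is sent to zero before the volume is sent to infinity.

In this paper we prove the second-order formula for the model of Reference [9], for all $q$, with the thermodynamic limit taken first. The results of References [4, 5, 6] do not cover $q\neq1$. The quantum group fields are not canonical, the free hamiltonian is neither quadratic nor local, and for $q<1$ its ground state is exponentially degenerate.

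Several of our tools come from the case $q=1$. Completing squares and separating the modes near the Fermi surface follow Reference [6], which builds on References [13, 14]. The trial state is of the kind used in References [15, 5]. To treat $q\ne1$ we add a normal ordering based on the parity of each level, and a comparison of projected operators with canonical ones.

Section 2 defines the model and states the result, and Section 3 proves it. In Section 4 we obtain the energy at fixed density and the distribution in a trap. Section 5 compares the results with earlier ones.

## 2 Interacting $SU_q(2)$ fermion gas

We set $\hbar=2m=1$, $t=q^{-2}$ and $\int_k=\int d^3k/(2\pi)^3$, and work in a periodic cube of volume $V$. The quantum group operators are represented by ordinary fermions as [9]

$$\Psi_{k1}=\psi_{k1}\,q^{-n_{k2}},\qquad \Psi_{k2}=\psi_{k2},\qquad n_{k\sigma}=\psi^\dagger_{k\sigma}\psi_{k\sigma},\tag{1}$$

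and $\overline\Psi$ denotes the adjoint. The free hamiltonian is

$$H_0=\sum_{k,\sigma}E_k\overline\Psi_{k\sigma}\Psi_{k\sigma}=\sum_kE_k\left[n_{k1}+n_{k2}+(t-1)n_{k1}n_{k2}\right],\qquad E_k=k^2+u.\tag{2}$$

The constant $u\ge0$ will later be the local trap potential.

The contact interaction of Reference [9] needs a cutoff. Let $\chi_k=\chi(k/\Lambda)$, where $0\le\chi\le1$ is smooth and radial, equals one on the unit ball, and vanishes outside radius two. We take $H=H_0+H_I$ with $g>0$ and

$$H_I=g\int A^\dagger A\,dx,\qquad A(x)=\Psi_2(x)\Psi_1(x),\qquad \Psi_\sigma(x)=V^{-1/2}\sum_k\chi_ke^{ikx}\Psi_{k\sigma}.\tag{3}$$

The scattering length is given by

$$\tau\equiv8\pi a,\qquad \frac1\tau=\frac1g+I,\qquad I=\int_k\frac{\chi_k^4}{2k^2}.\tag{4}$$

At $g=0$ and chemical potential $\mu$, the levels with $|k|<\kappa_2$ are full and those with $\kappa_2<|k|<\kappa_1$ hold one particle, where

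$$\kappa_1^2=\kappa_2^2=\frac{2\mu}{1+t}-u\quad(q\ge1),\qquad\quad \kappa_1^2=\mu-u,\quad\kappa_2^2=\frac\mu t-u\quad(q<1).\tag{5}$$

We assume $\kappa_2^2>0$. Otherwise the gas is empty, or a fully polarized Fermi sea is an exact ground state because $H_I\geq0$.

With $\rho_\sigma=\kappa_\sigma^3/6\pi^2$, we define

$$\Omega_0=\int_{|k|<\kappa_1}(E_k-\mu)+\int_{|k|<\kappa_2}(tE_k-\mu),\qquad\Omega_1=\rho_2\left[\rho_1+(t-1)\rho_2\right],\tag{6}$$

$$\mathcal R=\frac{t^2\kappa_2\rho_2^2}{2\pi^2(1+t)}\quad(q\ge1),\qquad \mathcal R=\frac{\kappa_1\rho_2^2+q^2\kappa_2\left[\rho_1+2(t-1)\rho_2\right]^2}{8\pi^2}\quad(q<1),\tag{7}$$

$$\mathcal C=\int_{|p|<\kappa_1}\int_{|p'|<\kappa_2}w_p^2\int_r\left[\frac1{2r^2}-\frac{\mathbf 1(|k|>\kappa_1)\,\mathbf 1(|k'|>\kappa_2)}{\Delta}\right].\tag{8}$$

Here $k,k'=\frac12(p+p')\pm r$. The weight $w_p$ is $q^{-1}$ for $|p|<\kappa_2$ and one otherwise, and

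$$\Delta=\varepsilon_1(k)+\varepsilon_2(k')-\varepsilon_1(p)-\varepsilon_2(p').\tag{9}$$

The energy $\varepsilon_\sigma(k)$ is $tE_k$ for $|k|<\kappa_{\bar\sigma}$ and $E_k$ otherwise, where $\bar\sigma$ is the other species.

Let $\Omega$ be any accumulation point, as $V\to\infty$, of the lowest eigenvalue of $(H-\mu N)/V$. Our main result is the following.

*For fixed $q$, $g$ and $\Lambda$, as $\mu\to0^+$,*

$$\Omega=\Omega_0+\tau\Omega_1+\tau^2(\mathcal C-\mathcal R)+o(a^2\mu^{7/2}),\tag{10}$$

*uniformly for $u/\mu$ in compact sets on which $\kappa_2^2>0$. In every ground state, species $\sigma$ has density $\rho_\sigma[1+O(a\sqrt\mu)]$.*

## 3 Ground state energy

We rescale lengths so that $\mu=1$. The dilute limit is then $\tau\to0$ with $g/\tau$ and $\tau\Lambda$ fixed. We let $V\to\infty$ first, and drop from extensive quantities all terms that are $o(V)$ at fixed $\tau$.

The positive constants $c,C$ do not depend on $V$, $\tau$ or the state. Subscripts show their dependence on auxiliary parameters, one of which is a fixed radius $R\ge8$.

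### 3.1 Excitations

We assign to level $k$ the energies

$$0,\qquad E_k-1+\tau\rho_2,\qquad E_k-1+\tau t\rho_2,\qquad(1+t)E_k-2+\tau\left[\rho_1+(2t-1)\rho_2\right],\tag{11}$$

according as it is empty, holds species 1, holds species 2, or is full. The terms in $\tau$ are included only for $|k|\le2$. Let $h_k$ be the operator with these eigenvalues, shifted so that the lowest is zero.

The product $|F\rangle$ of the lowest states consists of two Fermi spheres with radii $\kappa_\sigma+O(\tau)$. In this section holes, particles and $w_p$ refer to these shifted spheres. Expanding in the shifts gives

$$\Omega_H\equiv\int_k(\text{lowest energy in (11)})-\tau\Omega_1=\Omega_0+\tau\Omega_1-\tau^2\mathcal R+O(\tau^3).\tag{12}$$

For a mode $j=(k,\sigma)$, put $c_j=\psi_j$ if it is empty in $|F\rangle$ and $c_j=\psi_j^\dagger$ if it is occupied. Let $m_j=c_j^\dagger c_j$ and $\mathcal N=\sum_jm_j$. We call a level *odd* if $m_{k1}+m_{k2}=1$, and *doubly excited* if this sum is two. With $\alpha_{k\sigma}=c_{k\sigma}(1-m_{k\bar\sigma})$,

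$$h_k=\sum_\sigma e_{k\sigma}\alpha_{k\sigma}^\dagger\alpha_{k\sigma}+d_k\,m_{k1}m_{k2}.\tag{13}$$

At $\tau=0$ we have $e_{k\sigma}=|\varepsilon_\sigma(k)-1|$.

Let $\zeta_k$ be the distance from $k$ to the nearest Fermi surface. Equation (11) gives $e_{k\sigma}\ge c\zeta_k$ and $d_k\ge c\zeta_k$, with one exception. For $q<1$, a doubly excited level between the spheres is a *flip* of species 1 into species 2, and it costs only $d_k=\tau(t-1)\rho_2$.

In a normalized state $\phi$, errors will be measured by

$$\mathcal G=\Big\langle\sum_k\hat h_k\Big\rangle+\tau^2V,\qquad\hat h_k=\min(h_k,1).\tag{14}$$

Let $\mathcal N_{\rm far}$ count the odd levels with $\zeta_k>\tau^{1/3}$. Let $\mathcal N'$ count the excited levels with $|k|\le R+4$ that are not flips. Then

$$\tau\langle\mathcal N\rangle\le C\mathcal G,\qquad\tau^{1/3}\langle\mathcal N_{\rm far}\rangle\le C\mathcal G,\qquad\langle\mathcal N'^2\rangle\le C_RV\mathcal G.\tag{15}$$

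The second bound is immediate. For the others, at most $C\zeta V$ levels have $\zeta_k<\zeta\le1$. Taking $\zeta=\tau$ gives the first. The third follows by optimizing $\mathcal N'\le C_R(\zeta V+\zeta^{-1}\sum\hat h_k)$ over $\zeta$ in each configuration.

### 3.2 Field estimates

For operators depending on $x$ we write

$$(X,Y)_\phi=\int\langle X(x)\phi,Y(x)\phi\rangle\,dx,\qquad\|X\|_\phi^2=(X,X)_\phi.$$

By a *field* we mean $f(x)=V^{-1/2}\sum_ke^{\pm ikx}f_k$. Here $f_k$ is a bounded operator on level $k$, of odd degree in the fermions, which vanishes for $|k|>2\Lambda$. Operators on different levels anticommute. Hence $f^\dagger f\le\{f^\dagger,f\}$ and Parseval's identity give

$$\|f(x)\|^2\le\frac2V\sum_k\|f_k\|^2,\qquad\|f\|_\phi^2=\sum_k\langle f_k^\dagger f_k\rangle.\tag{16}$$

By the first bound, the anticommutator of two fields commutes with any third field up to $O(1/V)$.

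If the two fields have the same sign in the exponent, their anticommutator has the form $Z(x)=V^{-1}\sum_ke^{\pm2ikx}z_k$, so that $\|Z\|_\phi=O(1)$. We call such a term *anomalous*. Moving it to the right shows that it contributes $O(\sqrt V)$ to an integrated product of fields, and it can be dropped.

There are four types of operators $c^\dagger_j$, namely particles and holes of either species. A *creation field* has $f_k=\gamma(k)c^\dagger_{k\sigma}$, of one type, with $|\gamma|\le C$. Its exponent is $-ikx$ for particles and $+ikx$ for holes. We put $\|\gamma\|^2=1+V^{-1}\sum_k|\gamma(k)|^2$.

Let $X$ and $Y$ be products of creation fields, each containing the same types once, with weights $\gamma$ and $\gamma'$. By Wick's theorem, $X(x)^\dagger Y(y)$ is a sum of terms

$$\pm K(x-y)\,Y'(y)X'(x)^\dagger,$$

where the primes denote the uncontracted factors.

If some type is contracted, convolution with $K$ has norm at most $C\prod\|\gamma\|\|\gamma'\|$. This product runs over all contracted types but one, which may be chosen freely. Of the uncontracted factors, we let one on each side act on $\phi$ and bound the rest in norm, using Equation (16). Thus every partially contracted term, integrated over $x$ and $y$, is at most $C\langle\mathcal N\rangle\prod'\|\gamma\|\|\gamma'\|$. The prime on the product means that one type of our choice is omitted.

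For three factors the uncontracted term cancels in the anticommutator. Therefore $\Theta=V^{-1/2}\int e^{ikx}X\,dx$ and $\Theta'=V^{-1/2}\int e^{ikx}Y\,dx$ satisfy

$$\left|\langle\{\Theta^\dagger,\Theta'\}\rangle-\langle F|\Theta^\dagger\Theta'|F\rangle\right|\le C\frac{\langle\mathcal N\rangle}V\,{\prod}'\|\gamma\|\|\gamma'\|,\qquad\left|\langle F|\Theta^\dagger\Theta'|F\rangle\right|\le C{\prod}'\|\gamma\|\|\gamma'\|.\tag{17}$$

Bounding all uncontracted factors in norm gives instead, for any function $b$,

$$\Big\|\int b(x)X(x)\,dx\Big\|\le C\|b\|_{L^2}\prod\|\gamma\|.\tag{18}$$

### 3.3 Low momenta

Let $B(x)$ be $A(x)$ with both fields restricted to $|k|\le2$. We split $A=A_{\rm low}+A_{\rm high}$ by weighting the pair of momenta with

$$\vartheta=\tfrac12\left[\mathbf 1(|k|\le R)+\mathbf 1(|k'|\le R)\right]$$

and with $1-\vartheta$. Since $\tau^2/g=\tau-\tau^2I$, we have the identity

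$$H_I=g\int\Big|A-\frac\tau gB\Big|^2+\tau W+\tau\int\left(A_{\rm high}^\dagger B+{\rm h.c.}\right)+\tau^2I\int B^\dagger B,\tag{19}$$

where $|X|^2=X^\dagger X$ and

$$W=\int\left(A_{\rm low}^\dagger B+B^\dagger A_{\rm low}-B^\dagger B\right).$$

The operator $B$ carries total momentum at most 4, so all fields in $W$ may be restricted to $|k|\le R+4$.

We define

$$Q[\vartheta]=\frac\tau V\sum_{k+k'=p+p'}\vartheta\,\chi_k\chi_{k'}w_p\;c_{k1}^\dagger c_{k'2}^\dagger c_{p'2}^\dagger c_{p1}^\dagger,\tag{20}$$

with $k,k'$ particles and $p,p'$ holes. A superscript $\alpha$ will mean that every $c^\dagger$ is replaced by $\alpha^\dagger$. We now show that in any state

$$\langle H_0-N+\tau W\rangle=V\Omega_H+\Big\langle\sum_kh_k+Q^\alpha[\vartheta]+Q^\alpha[\vartheta]^\dagger\Big\rangle+\mathcal E,\tag{21}$$

where

$$-C_R\tau^{1/3}\mathcal G\le\mathcal E\le C_R\tau^{1/3}\mathcal G+C\tau\langle\mathcal N\rangle.$$

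Each $\Psi_j$ and $\overline\Psi_j$ is the sum of a *raising* part, which makes its level odd, and a *lowering* part, which acts on an odd level. Two raising operators on the same level have zero product. Hence raising fields anticommute exactly, and so do lowering fields.

In $W$ we move all raising fields to the left. Apart from anomalous terms, this produces only contractions $\Gamma_{\sigma\sigma'}$ between a lowering part of $\overline\Psi_\sigma(x)$ and a raising part of $\Psi_{\sigma'}(x)$. These are operators independent of $x$. We treat the ordered terms and the contracted terms in turn.

a) *Ordered terms with both raising and lowering fields.* Split each field into a near part, $\zeta_k\le\tau^{1/3}$, and a far part. If a far field occurs, we place it outermost on its side. Equation (16) then gives the bound $C_R\langle\mathcal N_{\rm far}\rangle^{1/2}\langle\mathcal N\rangle^{1/2}$.

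If all fields are near, the two inner ones have norm at most $C\tau^{1/6}$ each, and the bound is $C\tau^{1/3}\langle\mathcal N\rangle$. After multiplication by $\tau$, both bounds are at most $C_R\tau^{1/3}\mathcal G$ by Equation (15).

b) *Ordered terms with four raising fields.* A raising operator is a multiple of some $\alpha_j^\dagger$ plus a part that acts only on a doubly excited level. If a part of the second kind occurs, we place it rightmost, where it gives $C\langle\mathcal N\rangle^{1/2}$. The argument in a) then applies to the other three fields.

In the terms made only of operators $\alpha^\dagger$, the contributions of $B^\dagger A_{\rm low}$ and $-B^\dagger B$ cancel, and $\tau A^\dagger_{\rm low}B$ gives $Q^\alpha[\vartheta]$. Four lowering fields give the adjoint.

c) *Contracted terms.* These involve only $|k|\le2$. Put

$$M_{\sigma\sigma'}=V^{-1}\sum_{|k|\le2}\overline\Psi_{k\sigma}\Psi_{k\sigma'},\qquad \nu=M-\Gamma.$$

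The operator $\nu$ is the volume average of the ordered bilinear, and only odd levels contribute to it. The contracted terms of $W$ add up to

$$V(M_{11}M_{22}-M_{12}M_{21})-V(\nu_{11}\nu_{22}-\nu_{12}\nu_{21}).\tag{22}$$

The second part has expectation at most $C\langle\mathcal N'^2\rangle/V\le C_R\mathcal G$.

For the first part, let $D$, $n_\uparrow$ and $n_\downarrow$ count the levels with $|k|\le2$ that are full, hold only species 1, and hold only species 2. Then $VM_{11}=tD+n_\uparrow$ and $VM_{22}=D+n_\downarrow$. Also $VM_{12}$ is the ordinary spin operator $S^+$ of the singly occupied levels. Since $0\le S^+S^-\le n_\uparrow(n_\downarrow+1)$,

$$V(M_{11}M_{22}-M_{12}M_{21})=\frac{D(tD+n_\uparrow+tn_\downarrow)}V+X,\qquad-C\le X\le C\mathcal N.\tag{23}$$

We expand the quadratic form about $(D,n_\uparrow,n_\downarrow)=V(\rho_2,\rho_1-\rho_2,0)$. Its linear part, multiplied by $\tau$ and added to $H_0-N$, gives the energies (11) and the constant $-\tau\Omega_1V$.

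The remainder is $\delta D\,(t\,\delta D+\delta n_\uparrow+tn_\downarrow)/V$. Flips do not change $D$, so $|\delta D|\le C(\mathcal N'+\tau V)$. The second factor is bounded both by $C(\mathcal N+\tau V)$ and by $CV$. The Cauchy-Schwarz inequality and Equation (15) now bound $\tau$ times the remainder by $C_R\tau^{1/2}\mathcal G$. This proves Equation (21).

For later use, let $b_1^\dagger,b_2^\dagger$ be the hole creation fields with weights $w_p$ and $1$. Let $c_\sigma(x)$ be the particle annihilation fields with weight $\chi_k$. Then

$$\Psi_2=b_2^\dagger+c_2,\qquad\Psi_1=b_1^\dagger+c_1+r,$$

where $r_k$ is a bounded multiple of $\psi_{k1}m_{k2}$. With $B_0=b_2^\dagger b_1^\dagger$, Equation (16) gives

$$\|B-B_0\|_\phi^2\le C\langle\mathcal N\rangle.\tag{24}$$

### 3.4 Lower bound

We drop the first term of Equation (19). Fix $0<\eta\le\frac12$ and put $\tilde e_j=(1-\eta)e_j+\tau^2$. Inspection of the four states of a level gives

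$$\begin{aligned}h_k&\ge\eta\hat h_k+\sum_\sigma\left(\tilde e_{k\sigma}\alpha^\dagger_{k\sigma}\alpha_{k\sigma}-\tau^2m_{k\sigma}\right),&&|k|\le R,\\ h_k&\ge\eta\hat h_k+(k^2-3)\sum_\sigma\overline\Psi_{k\sigma}\Psi_{k\sigma},&&|k|>R.\end{aligned}\tag{25}$$

a) *Modes with $|k|\le R$.* We share each term of $Q[\vartheta]$ among its modes. If both particles have momenta at most $R$, mode $j$ receives the fraction $\tilde e_j/\Sigma\tilde e$, where $\Sigma$ sums over the four modes of the term. If only one particle does, that particle receives the whole term. This gives

$$Q[\vartheta]=\sum_j\tilde e_jc_j^\dagger T_j,$$

with $T_j$ cubic in creation operators.

Because $1/\Sigma\tilde e=\int_0^\infty e^{-s\Sigma\tilde e}ds$, each $T_j$ is a superposition of operators $\Theta$ with $\|\gamma\|\le C_R$. Its total weight is at most $C\tau/\tilde e_j$. Equation (17) yields

$$T_j^\dagger T_j\le\{T_j^\dagger,T_j\}\le\|T_jF\|^2+C_R\frac{\tau^2\mathcal N}{\tilde e_j^2V}.\tag{26}$$

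The same bound holds for $T_j^\alpha$. To see this, let $\Pi_{\mathcal D}$ project on the states whose set of doubly excited levels is $\mathcal D$. The operator $\alpha_j^\dagger$ preserves this set, while $c_j^\dagger-\alpha_j^\dagger$ enlarges it. Hence

$$T_j^\alpha=\sum_{\mathcal D}\Pi_{\mathcal D}T_j\Pi_{\mathcal D},\qquad T_j^{\alpha\dagger}T_j^\alpha\le\sum_{\mathcal D}\Pi_{\mathcal D}T_j^\dagger T_j\Pi_{\mathcal D},$$

and the right side of Equation (26) commutes with every $\Pi_{\mathcal D}$.

We now use $|\alpha_j+T_j^\alpha|^2\ge0$ and $\sum_j1/\tilde e_j\le C_RV|\ln\tau|$ to obtain

$$\sum_j\tilde e_j\alpha_j^\dagger\alpha_j+Q^\alpha[\vartheta]+Q^\alpha[\vartheta]^\dagger\ge-\sum_j\tilde e_j\|T_jF\|^2-C_R\tau^2|\ln\tau|\,\mathcal N.\tag{27}$$

b) *Modes with $|k|>R$.* Up to an anomalous term,

$$\int A_{\rm high}^\dagger B=\frac12\sum_{|k|>R,\,\sigma}\pm\chi_k\overline\Psi_{k\sigma}Y_{k\sigma},\qquad Y_{k\sigma}=V^{-1/2}\int e^{-ikx}\,\overline\Psi_{\bar\sigma}(x)B(x)\,dx.$$

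Let $0\le\theta\le1$ be smooth, equal to one for $|k|\ge R$ and to zero for $|k|\le R-1/R$. Put $v(k)=\theta(k)\chi_k^2/[4(k^2-3)]$. Completing the square with the second line of Equation (25) leaves at least $-\tau^2\sum v(k)Y_{k\sigma}^\dagger Y_{k\sigma}$.

In these $Y_{k\sigma}$ only momenta larger than 2 enter $\overline\Psi_{\bar\sigma}$, so this field commutes with $B$. With $\check v(x)=V^{-1}\sum_kv(k)e^{ikx}$,

$$\sum_kv(k)Y_{k\sigma}^\dagger Y_{k\sigma}=\iint\check v(x-y)\left[\{\Psi_{\bar\sigma}(x),\overline\Psi_{\bar\sigma}(y)\}B^\dagger(x)B(y)-\overline\Psi_{\bar\sigma}(y)B^\dagger(x)B(y)\Psi_{\bar\sigma}(x)\right].$$

The function $v$ and its first two derivatives are square integrable uniformly in $\Lambda$, so $\|\check v\|_{L^1}\le C_R$. The second term is therefore at most $C_R\langle\mathcal N\rangle$.

In the first term, $\{\Psi_{k1},\overline\Psi_{k1}\}=1+(t-1)n_{k2}$. The part containing $n_{k2}$ is at most $C\langle\mathcal N\rangle$, because $\int B^\dagger B\le CV$.

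We add the last term of Equation (19) to what remains. In terms of the Fourier components $B_P=V^{-1/2}\int e^{-iPx}B\,dx$, the result is

$$\tau^2\sum_P\left[I-J(P)\right]B_P^\dagger B_P,\qquad J(P)=\frac2V\sum_kv(k)\chi^2_{P-k}.\tag{28}$$

Here $|I-J(P)|\le C_R$ for $|P|\le4$. By Equation (24) and Wick's theorem, we may replace $B$ by $B_0$ and evaluate the result in $|F\rangle$. The error is at most

$$C_R\tau^2\left[(V\langle\mathcal N\rangle)^{1/2}+\langle\mathcal N\rangle\right]\le C_R\tau^{1/2}\mathcal G.$$

Collecting Equations (21), (27) and (28), we find

$$\langle H-N\rangle\ge V\Omega_H+\tau^2V\int_p\int_{p'}w_p^2\Big[I-\int_k\chi_k^2\chi_{k'}^2L\Big]+\eta(\mathcal G-\tau^2V)-C_R\tau^{1/3}\mathcal G,\tag{29}$$

where $p,p'$ are holes and $k,k'$ are particles. The function $L$ is the sum of three terms:

- $1/\Sigma\tilde e$, if both particles have momenta at most $R$;
- $1/(4\tilde e_j)$, if only particle $j$ does;
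- $\theta(k)/[4(k^2-3)]+\theta(k')/[4(k'^2-3)]$.

For small $\tau$, the last term of Equation (29) is absorbed by $\eta\mathcal G$. We let $\tau\to0$ and then $\eta\to0$. The limits can be taken inside the integral, since $1/\Sigma\tilde e\le C(\zeta_k\zeta_p\zeta_{p'})^{-1/3}$ is locally bounded in $L^2$.

The layer $R-1/R<|k|<R$ contributes $O(1/R)$ through $\theta$. Apart from this, $L$ tends to $1/\Delta$ when both momenta are at most $R$. Otherwise it tends to $1/\Delta+O(k^{-4})$, because $k^2-k'^2=O(|k|)$.

Finally, $\chi_k^2\chi_{k'}^2$ is even in $p+p'$ at fixed $r$, so Taylor's formula gives

$$I=\int_r\frac{\chi_k^2\chi_{k'}^2}{2r^2}+O(1/\Lambda).\tag{30}$$

The integral in Equation (29) thus tends to $\mathcal C+O(1/R)$. Letting $R\to\infty$ proves the lower bound in Equation (10).

### 3.5 Upper bound

Fix $\delta>0$. Put $K=\sum_j(e_j+\delta)m_j$ and $Q=Q[1]$. Let $S_+$ be $-Q$ with each term divided by $\Sigma e+4\delta$, so that $[K,S_+]=-Q$. Then

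$$S_+=-\tau\int_0^\infty ds\,e^{-4\delta s}\int dx\,X_s(x),\tag{31}$$

where $X_s$ is the product $c_1^\dagger c_2^\dagger b_2^\dagger b_1^\dagger$ with every weight multiplied by $e^{-se_j}$.

The two particle fields in $X_s$ have $\|\gamma\|\le C\lambda_s$, with $\lambda_s=\min(\Lambda^{3/2},1+s^{-3/4})$. This function satisfies

$$\int_0^\infty\lambda_se^{-4\delta s}ds\le C_\delta,\qquad\int_0^\infty\lambda_s^2e^{-4\delta s}ds\le C_\delta\Lambda.$$

With $S=S_+-S_+^\dagger$, we define $\phi_\xi=e^{\xi S}|F\rangle$ for $0\le\xi\le1$. The trial state is $\phi=\phi_1$. If $X_0|F\rangle=0$, differentiating $e^{-\xi S}X_\xi\phi_\xi$ gives

$$\|X_\xi\phi_\xi\|\le\int_0^\xi\left\|\left([X_{\xi'},S]+\partial_{\xi'}X_{\xi'}\right)\phi_{\xi'}\right\|d\xi'.\tag{32}$$

The same inequality holds for the norm $\|\cdot\|_\phi$.

a) *Number of excitations.* The state $\phi_\xi$ has as many particles as holes, so it lies in a subspace where $\mathcal N\le CV$. We apply Equation (17) to $U_j=[c_j,S]$, omitting a particle type. On that subspace it gives $\|U_j\|\le C_\delta\tau/(1+k^2)$. By Equation (32), the same bound holds for $\|c_j\phi_\xi\|$.

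Next,

$$[c_{k1}c_{k2},S]=U_{k1}c_{k2}-U_{k2}c_{k1}+\{c_{k1},U_{k2}\}.$$

The last term vanishes between the Fermi spheres, by momentum conservation. Elsewhere it is $V^{-1/2}$ times the Fourier component, at momentum $\pm2k$, of a bounded operator. The sum over $k$ of its squared norms on $\phi_\xi$ is thus $O(1)$. Consequently

$$\langle\mathcal N\rangle\le C_\delta\tau^2V,\qquad\langle m_{k1}m_{k2}\rangle\le\frac{C_\delta\tau^4}{(1+k^2)^4}+\epsilon_k,\qquad\sum_k\epsilon_k=O(1),\tag{33}$$

with $\epsilon_k=0$ for $|k|>2\Lambda$. It follows that $\mathcal G\le C_\delta\tau^2V$ and $\langle\sum h_k\rangle\le\langle K\rangle+C_\delta\tau^4V$.

We can also replace $Q^\alpha[\vartheta]$ by $Q[\vartheta]$ in Equation (21). Their difference is a telescopic sum of products $c^\dagger\cdots(c^\dagger-\alpha^\dagger)\cdots\alpha^\dagger$. We move the factor $c^\dagger-\alpha^\dagger$ to the far left.

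The anticommutators produced are of the form $V^{-1}\sum_ke^{i(\cdots)}c_{k1}^\dagger c_{k2}^\dagger$, and they commute with all $c^\dagger$. So the adjoint of the leftmost factor always requires a doubly excited level. By Equation (33), the difference is at most $C_{\delta,R}\tau^3V$.

b) *The main terms.* Every term in the Wick expansion of $[Q^\dagger,S_+]$ has a contraction. The fully contracted one is $-\Xi$, where

$$\Xi=\frac{\tau^2}{V^2}\sum_{k+k'=p+p'}\frac{\chi_k^2\chi_{k'}^2w_p^2}{\Sigma e+4\delta}.$$

By Section 3.2, the others are at most $C_\delta\tau^2\Lambda^{3/2}\langle\mathcal N\rangle\le C_\delta\tau^{5/2}V$. We integrate

$$\partial_\xi\langle Q+Q^\dagger\rangle=2\,{\rm Re}\langle[Q^\dagger,S_+]\rangle,\qquad\partial_\xi\langle K\rangle=-\langle Q+Q^\dagger\rangle,$$

and obtain

$$\langle K+Q+Q^\dagger\rangle=-\Xi+O(\tau^{5/2}V).\tag{34}$$

c) *The pair operator.* For $A_0=c_2c_1$ we claim that

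$$\|A_0+\tau IB_0\|_\phi\le C_\delta\tau V^{1/2}.\tag{35}$$

We use Equation (32) with $X_\xi=A_0+\xi\tau IB_0$. The commutator $[A_0,S]=[A_0,S_+]$ has terms with one contraction and a term with two.

A term with one contraction is an integral over $s$ of an operator of the form (18), of norm at most $C\lambda_s^2$, followed by a particle annihilation field. It contributes at most $C_\delta\tau\Lambda\langle\mathcal N\rangle^{1/2}\le C_\delta\tau V^{1/2}$.

The term with two contractions has Fourier components $-\tau\int ds\,\ell_s(P)B_{s,P}$. Here $B_s$ is the hole part of $X_s$, and

$$\ell_s(P)=\frac1V\sum_{k+k'=P}\chi_k^2\chi_{k'}^2e^{-s(e_{k1}+e_{k'2}+4\delta)}\le C\lambda_s^2e^{-4\delta s}.$$

We have $\|B_s(x)-B_0(x)\|\le C\min(s,1)$, and $|\int\ell_s(P)\,ds-I|\le C_\delta$ for $|P|\le4$. This term therefore cancels $\partial_\xi X_\xi=\tau IB_0$, up to $C_\delta\tau V^{1/2}$.

Lastly, every term of $[B_0,S]$ has a hole contraction and ends in the two particle annihilation fields. We let one of these act on $\phi_\xi$ and bound the other by $C\lambda_s$. The result is at most $C_\delta\tau\langle\mathcal N\rangle^{1/2}$. Since $\tau I\le1$, Equation (35) follows.

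d) *The square in Equation (19).* Using $\tau/g=1-\tau I$,

$$A-\frac\tau gB=(A_0+\tau IB_0)-\frac\tau g(B-B_0)+b_2^\dagger c_1-b_1^\dagger c_2+\Psi_2r.$$

All terms but the last have norm at most $C_\delta\tau V^{1/2}$.

For the part of $r$ with $|k|\le R$, we move $c_2$ to the right of $r$ at the cost of an anomalous term. This gives $C_{\delta,R}\tau V^{1/2}$. For the rest of $r$, we use $\|\Psi_2(x)\|\le C\Lambda^{3/2}$ and Equation (33), which give $C_\delta\Lambda^{3/2}\tau^2R^{-5/2}V^{1/2}$. Therefore

$$g\Big\|A-\frac\tau gB\Big\|_\phi^2\le\left(C_\delta\tau^2R^{-5}+C_{\delta,R}\tau^3\right)V.\tag{36}$$

e) *The last two terms of Equation (19).* Only total momenta $|P|\le4$ matter here. For these, $A_{\rm high}$ consists of $A_{0,\rm high}$ and terms $c_2r$, where $A_{0,\rm high}$ is $A_0$ weighted by $1-\vartheta$.

We divide the momenta of $r$ into unit cubes. For each cube, $c_2$ may be restricted to a ball of fixed radius. Equation (33) then bounds the terms $c_2r$ by $C_\delta\tau^2V^{1/2}\sum_{\rm cubes}|k|^{-4}$, and this sum converges. So we may replace $A_{\rm high}$ by $A_{0,\rm high}$ with an error $O(\tau^3V)$ in the energy.

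Now we use the identity

$$\begin{aligned}2\tau\,{\rm Re}(A_{0,\rm high},B)_\phi+\tau^2I\|B\|_\phi^2={}&2\tau\,{\rm Re}(A_{0,\rm high},B_0)_\phi+\tau^2I\|B_0\|_\phi^2\\&+2\tau\,{\rm Re}(A_{0,\rm high}+\tau IB_0,B-B_0)_\phi+\tau^2I\|B-B_0\|^2_\phi.\end{aligned}$$

For $|P|\le4$, the difference $A_0-A_{0,\rm high}$ has norm at most $C_R\langle\mathcal N\rangle^{1/2}$. The second line is therefore $O(\tau^3V)$, by Equations (24), (33) and (35).

The first term on the right is $2\,{\rm Re}\langle Q[1-\vartheta]\rangle$, which completes $Q[\vartheta]$ to $Q$. The second term equals $\tau^2IV\int_p\int_{p'}w_p^2+O(\tau^3V)$.

Adding Equations (21), (34) and (36) to these terms gives

$$\frac{\langle H-N\rangle}V\le\Omega_H+\tau^2\int_p\int_{p'}w_p^2\Big[I-\int_k\frac{\chi_k^2\chi_{k'}^2}{\Sigma e+4\delta}\Big]+C_\delta\tau^2R^{-5}+C_{\delta,R}\tau^{7/3}.\tag{37}$$

We let $\tau\to0$, then $R\to\infty$, then $\delta\to0$. By Equation (30) the integral tends to $\mathcal C$. This completes the proof of Equation (10).

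Comparing Equations (29) and (37) at fixed $R,\eta,\delta$ shows that every ground state has $\mathcal G\le C\tau^2V$. Equation (15) then gives $\langle\mathcal N\rangle\le C\tau V$, which proves the statement about the densities.

## 4 Energy and particle distribution

### 4.1 Energy at fixed density

We take $u=0$ and fix the density $\rho$. To the accuracy of Equation (10), the energy density is the Legendre transform of $\Omega$. The lower bound is immediate.

For the upper bound, note that the trial state has the same particle number as $|F\rangle$. We choose $\mu$ so that this number is $\rho V-o(V)$, and place the missing particles in the noninteracting levels above $2\Lambda$.

a) $q\ge1$. The term $\mathcal R$ cancels in the transform. With $k_F=(3\pi^2\rho)^{1/3}$,

$$\frac{E}{Nk_F^2}=\frac{3(1+q^{-2})}{10}+\frac{2q^{-2}}{3\pi}k_Fa+\frac{q^{-2}\Phi(q)}{\pi^2}(k_Fa)^2+o\big((k_Fa)^2\big).\tag{38}$$

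To evaluate $\Phi$, we put $y=|p+p'|/2k_F$ and $l=|p-p'|/2k_F$ in Equation (8) and integrate over the angles and over $r$. This gives

$$\Phi(q)=96\int_0^1y^2dy\int_0^{\sqrt{1-y^2}}l^2\min\Big(1,\frac{1-y^2-l^2}{2yl}\Big)\,G\,dl,\tag{39}$$

$$G=\frac{1+y}2+\frac{1-y^2-\beta}{4y}\ln\frac{(1+y)^2-\beta}{1-y^2-\beta}-\beta\int_{1+y}^\infty\frac{dr}{r^2-\beta},\qquad\beta=tl^2-(1-t)y^2.$$

The denominator $\Delta$ increases with $q$, so $\Phi$ is increasing. At $q=1$, Equation (8) is the Huang-Yang integral [3, 5]. For $q\to\infty$,

$$G=\frac{1+y}2+\frac{\ln(1+2y+2y^2)}{4y}+y\arctan\frac y{1+y},$$

and the remaining integral, $32\int_0^1y^2(1-\frac32y+\frac12y^3)\,G\,dy$, is elementary. The two limits are

$$\Phi(1)=\frac4{35}(11-2\ln2)\approx1.10,\qquad\Phi(\infty)=\frac{512}{525}+\frac{41}{35}\ln5-\frac{76}{35}\arctan\frac12\approx1.85.\tag{40}$$

b) $q<1$. Here $\kappa_2=q\kappa_1$ and $\rho_1=\rho/(1+q^3)$. The transform gives

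$$\frac EV=\frac35\kappa_1^2\rho+8\pi a\rho^2\,\frac{q^3(1+q-q^3)}{(1+q^3)^2}+(8\pi a)^2\left[\mathcal C-\frac{\kappa_1\rho_1^2\,q^3(1+2q-3q^3)^2}{8\pi^2(1+q^3)}\right]+o(a^2\rho^{7/3}).\tag{41}$$

The ground state is polarized, with

$$\frac{\langle N_1-N_2\rangle}{N}\to\frac{1-q^3}{1+q^3}$$

in the dilute limit.

### 4.2 Particle distribution in a harmonic trap

The lowest eigenvalue of $H-\mu N$ is concave in $\mu$, and the particle number of a ground state is bounded by its difference quotients. We apply Equation (10) with steps $\pm\epsilon a\mu^{3/2}$, and let $\epsilon\to0$ after the dilute limit. This proves that the density is

$$n=-\partial_\mu(\Omega_0+\tau\Omega_1)+o(a\mu^2).$$

Explicitly, to this order,

$$n=\frac{\kappa_1^3}{3\pi^2}\left[1-\frac{4\kappa_1a}{\pi(1+q^2)}\right],\qquad q\ge1,\tag{42}$$

$$n=\rho_1+\rho_2-\frac{2a}\pi\left\{\kappa_1\rho_2+q^2\kappa_2\left[\rho_1+2(t-1)\rho_2\right]\right\},\qquad q<1.\tag{43}$$

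In the Thomas-Fermi approximation of Reference [9], the distribution at distance $r$ from the center is obtained by setting $u=m\omega^2r^2/2$.

For $q\ge1$, Equation (42) is the distribution of an ordinary Fermi gas with scattering length $2a/(1+q^2)$. For $q<1$, Equation (43) describes the core of the cloud. Outside the core the gas is fully polarized, and $n=\rho_1$ has no correction at fixed $\mu$.

Let $\mu_0=k_0^2$ and $r_F$ be the Fermi energy and radius of the free trapped gas at $q=1$. Integrating over the trap at fixed $N$ gives, for $q\ge1$ and to first order,

$$\frac{r_{\rm cloud}}{r_F}=1+\frac{512}{315\pi^2}\,\frac{k_0a}{1+q^2},\qquad\frac E{N\mu_0}=\frac38(1+q^{-2})+\frac{1024}{945\pi^2}\,q^{-2}k_0a.\tag{44}$$

These trap formulas rest on the Thomas-Fermi approximation, and Equation (44) also integrates the expansion term by term up to the edge of the cloud. Unlike Equations (10) and (38)-(43), they are not claimed as rigorous results.

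## 5 Conclusions

We have determined the ground state energy of the dilute $SU_q(2)$ gas up to second order in $a$, for every $q>0$. At this order the cutoff and the bare coupling enter only through the scattering length. At $q=1$ we recover the Huang-Yang formula, which is known for local potentials [5, 6].

For $q>1$, our result proves the first-order term of Reference [9] and supplies the next one. That term is not the Huang-Yang term multiplied by $q^{-2}$. It carries the further factor $\Phi(q)/\Phi(1)$, which rises from 1 to about 1.69. The free particle distribution at $T=0$ is the same for all $q\ge1$, but the interaction makes it depend on $q$.

For $q<1$, the first-order energy density $2\pi aq^{-2}\rho^2$ of Reference [9] must be replaced by the second term of Equation (41). The earlier expression counts every occupied level as full. In fact the levels between the two Fermi surfaces hold one particle each, and the interaction selects species 1 for them. As a result the first-order energy vanishes as $q^3$ for small $q$. The lower limit on $q$ that Reference [9] imposed to keep this correction small is therefore not needed.
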